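# Exact Optical Spin Conductivity across the One-Dimensional BCS-BEC Crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the optical spin conductivity of the one-dimensional attractive Fermi gas at zero temperature and arbitrary coupling, without a mean-field approximation or bosonization. The weight of every absorption line is obtained from the Bethe ansatz. For lines that break one pair, it reduces to a determinant whose size is the number of pairs. From it we derive the absorption edge $\mathrm{Re}\,\sigma^{(S)}\simeq LA(\omega-2\Delta)^\alpha$, with an explicit amplitude $A$ and the exponent $\alpha=\frac12+(v_c/v_F)(\partial\Delta/\partial\mu)^2$. Here $2\Delta$ is the spin gap, $\mu$ the chemical potential, and $v_c$ and $v_F$ the sound and Fermi velocities. We show that $\frac12<\alpha<1$ at every coupling. The mean-field coherence peak is therefore absent, and the edge changes continuously from a square root in the BCS limit to a linear onset in the BEC limit.

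## I. Introduction

Frequency-dependent transport shows how a many-body state absorbs energy. In a clean atomic gas, the uniform mass response is fixed by the center-of-mass motion. The spin current, however, is sensitive to interactions [1].

Sekino, Tajima, and Uchino proposed to measure the optical spin conductivity $\sigma^{(S)}(\omega)$ with an oscillating spin-dependent force [2]. For the paired Fermi gas they used mean-field theory and found a divergent coherence peak on the Bardeen-Cooper-Schrieffer (BCS) side of the crossover. For one-dimensional spin insulators they noted a gap and a power law above it, without determining the edge. Their later study of Bose mixtures is based on the Bogoliubov theory [3].

In one dimension, the crossover from the BCS state to a Bose-Einstein condensate (BEC) of dimers is described by the integrable Yang-Gaudin model [4–6]. Its energy levels are known exactly, but much less is known about its spin response:

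- At weak coupling, sine-Gordon form factors give a square-root edge [7].
- A recent calculation of the spin structure factor combines the exact gap with free fermions at the Luther-Emery point [8]. This gives an inverse-square-root edge.
- In the half-filled Hubbard chain, an additional SU(2) symmetry fixes the edge exponents [9].
- Without that symmetry, scattering from a gapless mode can make the exponents nonuniversal [10,11]. This argument does not determine amplitudes.

In this paper, we obtain the spectral weights, the edge exponent, and the edge amplitude of the continuum gas at every coupling. To our knowledge, these have not been derived before. We start from the $\mathfrak{gl}(2|1)$ scalar products of Hutsalyuk *et al.* [12,13]. Our treatment of bound states is modeled on that of the attractive Bose gas [14], and our thermodynamic limit follows methods developed for the repulsive Bose gas [15–17].

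Section II introduces the model. The spectral weights are given in Sec. III and the absorption edge in Sec. IV. Section V treats the two ends of the crossover, Sec. VI discusses measurement, and Sec. VII concludes. Derivations are given in the Appendices.

## II. Optical spin conductivity

We consider $M$ fermions of each spin on a ring of length $L$, with density $n=2M/L$ and

$$H=-\sum_j\partial_{x_j}^2+2c\sum_{j<l}\delta(x_j-x_l),\qquad c<0. \tag{1}$$

We set $\hbar=2m=|c|=1$. The dimensionless coupling is $\gamma=c/n$, and $v_F=\pi n$, $E_F=v_F^2/4$.

As in Ref. [2], $\sigma^{(S)}$ is the response of the total spin current, whose density is $j_S=(j_\uparrow-j_\downarrow)/2$. For $\omega>0$, the Kubo formula reads

$$\mathrm{Re}\,\sigma^{(S)}(\omega)=\pi L^2\omega\sum_{e:\,P_e=0}\mathcal W_e\,\delta(\omega-\omega_e),\qquad \mathcal W_e=\frac{|\langle e|j_S(0)|0\rangle|^2}{\omega_e^2}, \tag{2}$$

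where $P_e$ and $\omega_e$ are the momentum and excitation energy of $|e\rangle$. The ground state is a singlet, so only triplets contribute.

We rely on the standard Bethe-ansatz description of the spectrum [5]: completeness, the classification into bound pairs and unpaired atoms, and the condensation of roots for $L\to\infty$. Let $\theta_r(x)=2\arctan(2x/r)$ and $a_r=\theta_r'/2\pi$. The ground state consists of $M$ pairs with real rapidities $\lambda_j$:

$$2\pi Z_0(x)\equiv2Lx-\sum_j\theta_2(x-\lambda_j),\qquad Z_0(\lambda_j)=j-\tfrac{M+1}{2}. \tag{3}$$

A triplet with one broken pair has $M-1$ pair rapidities $\nu_l$ and two unpaired rapidities $k_1,k_2$:

$$\begin{aligned}
&2\pi Z_e(x)\equiv2Lx-\sum_l\theta_2(x-\nu_l)-\sum_{a=1,2}\theta_1(x-k_a),\qquad Z_e(\nu_l)=I_l,\\
&Lk_a-\sum_l\theta_1(k_a-\nu_l)=2\pi J_a .
\end{aligned} \tag{4}$$

Here $I_l\in\mathbb Z+M/2$, $J_a\in\mathbb Z+(M-1)/2$, and $P_e=2\pi(\sum_lI_l+J_1+J_2)/L$.

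For $L\to\infty$, the pairs fill an interval $[-B,B]$. Writing $\star$ for convolution over this interval, the root density and the dressed energies obey

$$\rho+a_2\star\rho=\frac1\pi,\qquad \varepsilon_p+a_2\star\varepsilon_p=2x^2-\tfrac12-2\mu,\qquad \varepsilon_u=x^2-\mu-a_1\star\varepsilon_p, \tag{5}$$

with $n=2\int_{-B}^B\rho$ and $\varepsilon_p(\pm B)=0$. The sound velocity is $v_c=\varepsilon_p'(B)/2\pi\rho(B)$. The energy $\varepsilon_u(k)$ of an unpaired atom has a unique quadratic minimum $\Delta=\varepsilon_u(0)$ [5,6]. Near this minimum its momentum is $2\pi J/L\simeq\zeta k$, where

$$\zeta=1-2\pi(a_1\star\rho)(0). \tag{6}$$

Absorption starts at $2\Delta$. The states (4) exhaust it up to $4\Delta$, where a second pair can break.

## III. Spectral weights

Appendix A gives $\mathcal W_e$ for an arbitrary triplet Bethe state, and hence the spectrum at all frequencies, as a determinant of size $3M$. For the states (4), it simplifies considerably. Define

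$$W(z)=\frac{\prod_l(z-\nu_l)}{\prod_j(z-\lambda_j)},\qquad Y(x)=W(x+i)\prod_{a=1,2}\left(x-k_a+\tfrac i2\right), \tag{7}$$

and the real $M\times M$ matrix

$$\mathcal M_{jl}=\frac{2}{\lambda_j-\nu_l}\,\mathrm{Re}\,\frac{Y(\lambda_j)}{\lambda_j-\nu_l+i}\quad(l<M),\qquad \mathcal M_{jM}=1. \tag{8}$$

Up to corrections exponentially small in $L$, we find (see Appendix B)

$$\boxed{\;\mathcal W_e=\frac{(k_1-k_2)^2}{2}\,\frac{R_\lambda^6R_\nu^2Q_\nu^2}{R_{\lambda\nu}^4Q_\lambda^4}\,\frac{(\det\mathcal M)^2}{\mathcal G_0\,\mathcal G_e}\;} \tag{9}$$

The products are

$$R_\lambda=\prod_{j<j'}|\lambda_j-\lambda_{j'}+i|,\qquad R_{\lambda\nu}=\prod_{j,l}|\lambda_j-\nu_l+i|,\qquad Q_\lambda=\prod_{j,a}\left|\lambda_j-k_a+\tfrac i2\right|,$$

and $R_\nu,Q_\nu$ are defined in the same way. The factors $\mathcal G_0$ and $\mathcal G_e$ are the absolute Jacobians of $2\pi$ times the quantum numbers in Eqs. (3) and (4) with respect to the rapidities.

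As a check, take $M=1$, $\lambda_1=0$, and $k_1=-k_2=p$. Equation (9) gives $L^2\mathcal W_e=p^2/[L(p^2+\frac14)^4]$. This is the squared matrix element of $r/2$ between the dimer $e^{-|r|/2}/\sqrt2$ and the scattering state $\sqrt{2/L}\sin pr$, as it must be.

Equation (9) also holds for $P_e\ne0$. By the continuity equation, $|\langle e|S_z(0)|0\rangle|^2=P_e^2\mathcal W_e$, so it gives the weights seen in spin Bragg spectroscopy as well.

## IV. Absorption edge

Near the threshold, $k_1$ and $k_2$ are small and the remaining pairs almost fill the sea $I_l=l-M/2$. Breaking a pair shifts all other pairs. This is measured by

$$F(x)=\tfrac12+Z_0(x)-Z_e(x), \tag{10}$$

for which $\nu_l-\lambda_l\simeq F(\lambda_l)/L\rho(\lambda_l)$.

Let $\tilde F$ equal $F$ on $[-B,B]$, zero to its left, and one to its right. For any smooth $\varphi$, we then have

$$\sum_j\varphi(\lambda_j)-\sum_l\varphi(\nu_l)\to\int\varphi\,d\tilde F. \tag{11}$$

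At $k_1=k_2=0$, Eq. (10) thus becomes the linear equation

$$F(x)=\frac12+\frac{\theta_1(x)}{\pi}-\frac1{2\pi}\int\theta_2(x-y)\,d\tilde F(y). \tag{12}$$

Its solution satisfies $F(-x)=1-F(x)$. The measure $d\tilde F$ has total mass one and contains a point mass $\tau\equiv F(-B)$ at each of $\pm B$.

Summing Eq. (9) over the states near the threshold (see Appendix D), we obtain for $\omega\to2\Delta+0$

$$\boxed{\;\frac{\mathrm{Re}\,\sigma^{(S)}(\omega)}{L}\simeq A\,(\omega-2\Delta)^{\alpha},\qquad \alpha=\frac12+2\tau^2=\frac12+\frac{v_c}{v_F}\left(\frac{\partial\Delta}{\partial\mu}\right)^2\;} \tag{13}$$

The amplitude is

$$A=\frac{\sqrt\pi\,\Delta\,\mathcal Z}{2\,\Gamma(1+\alpha)\,\zeta\,[\varepsilon_u''(0)]^{3/2}\,[\varepsilon_p'(B)]^{2\tau^2}},\qquad
\mathcal Z=(2\pi)^{2\tau}G(1-\tau)^4\,e^{\mathcal E}\,\frac{\mathcal D^2}{\mathcal D_0^2}. \tag{14}$$

Here $G$ is the Barnes function and

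$$\mathcal E=\iint{}'\,\ln|(x-y)(x-y+i)|\,d\tilde F(x)\,d\tilde F(y)-2\int\ln\left(x^2+\tfrac14\right)d\tilde F(x), \tag{15}$$

where the prime omits the pairing of each point mass with itself. The remaining factors are Fredholm determinants on $[-B,B]$:

$$\mathcal D_0=\det[1+a_2(x-y)],\qquad \mathcal D=\det\left[1+\frac{x^2+y^2+\frac12}{(x-y)^2+1}\,a_1(y)\,e^{U(y)}\right], \tag{16}$$

with $U(y)=\int\ln|1+i/(y-x)|\,d\tilde F(x)$.

Appendices C and D show that $0<\tau<\frac12$ and $\mathcal D\ge1$. At every finite nonzero coupling, therefore,

$$A>0,\qquad \tfrac12<\alpha<1. \tag{17}$$

The two parts of $\alpha$ have different origins. The term $\frac12$ comes from the odd relative wave function of the two freed atoms. The second term comes from sound emission. The two excitations carry $-2\,\partial\Delta/\partial\mu$ atoms on average, while the drive conserves the atom number. The excess must be radiated as phonons.

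Mean-field theory misses this structure on both sides of the crossover. Evaluated in one dimension, Eq. (6) of Ref. [2] gives $\alpha=-\frac12$ for $\mu>0$ and $\alpha=\frac12$ for $\mu<0$. Neither value occurs at any finite coupling.

## V. BCS and BEC limits

For $|\gamma|\gg1$, Eq. (5) gives $\zeta=1-2/|\gamma|$ and $\pi\rho(B)=1-1/(2|\gamma|)$, up to $O(|\gamma|^{-3})$. With Eq. (C3), this yields

$$\alpha=\frac12+2\left(\frac{|\gamma|-2}{2|\gamma|-1}\right)^2+O(|\gamma|^{-3}). \tag{18}$$

In the limit we have $\tau=\frac12$, $\Delta=\frac14$, $\varepsilon_u''=2$, $\varepsilon_p'(B)=4B$, $e^{\mathcal E}=16\sqrt{2B}$, $\mathcal D_0=1$, and $\mathcal D=2$. Equation (14) then gives a slope that is independent of the density:

$$\frac{\mathrm{Re}\,\sigma^{(S)}}{L}\simeq\frac{4\,G(3/2)^4}{\sqrt\pi}\,(\omega-2\Delta). \tag{19}$$

This can be checked independently. In the BEC limit the dimers form a hard-core Bose gas of density $n_p=n/2$. Its one-body density matrix decays as $n_pG(3/2)^4/\sqrt{2\pi n_p|x|}$ [18]. The local spectral density for removing a dimer with energy $\epsilon$ is accordingly $G(3/2)^4/\sqrt{2\pi^3\epsilon}$. Convolving it with the single-dimer edge $8\sqrt{2(\omega-2\Delta)}$ reproduces Eq. (19), including the constant.

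For $|\gamma|\ll1$, we have $v_c\to v_F$ and $\Delta\propto E_F\sqrt{|\gamma|}\,e^{-\pi^2/2|\gamma|}$ [6]. Hence

$$\alpha-\frac12\simeq\left(\frac{\pi^2\Delta}{4|\gamma|E_F}\right)^2. \tag{20}$$

The square root of the sine-Gordon theory [7] is thus recovered up to an exponentially small correction. Appendix E compares the amplitudes.

## VI. Experimental realization

In the protocol of Ref. [2], $\mathrm{Re}\,\sigma^{(S)}$ follows from the out-of-phase oscillation of the spin dipole. Equation (13) applies to a uniform tube when $\omega-2\Delta$ is small compared with $\Delta$ and $E_F$, but large compared with the temperature and $v_c/L$. The relevant scale is largest for $|\gamma|\gtrsim1$, where $\Delta$ is not exponentially suppressed.

The same measurement can test Eq. (13) without adjustable parameters. The position of the edge at neighboring densities gives $\partial\Delta/\partial n$. Together with the sound velocity and $\partial\mu/\partial n=mv_c^2/n$, this fixes the exponent.

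## VII. Conclusion

We have obtained the optical spin conductivity of the one-dimensional paired Fermi gas directly from its eigenstates. Equation (9) gives every line between $2\Delta$ and $4\Delta$. Equations (13)–(16) give the edge and its amplitude throughout the crossover.

The results are exact in the usual sense of Bethe-ansatz calculations. They use the description of the spectrum stated in Sec. II and the standard summation of soft modes [16,17], for which we give no rigorous error bound. The mobile-impurity picture [11] suggests that the thermodynamic form of $\alpha$ survives without integrability, but we have not derived this. The three-dimensional problem remains open.

## Appendix A: Weights of arbitrary triplet states

We use

$$g(x,y)=\frac{i}{x-y},\qquad f=1+g,\qquad h=\frac fg,\qquad t=\frac gh .$$

A bar denotes a set, and $\bar u_j=\bar u\setminus\{u_j\}$. A function with a set as an argument means the product over that set. We also write $\Pi(\bar x)=\prod_{j<l}g(x_j,x_l)$.

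The gas (1) is a $\mathfrak{gl}(2|1)$ model [19] with vacuum eigenvalue ratios $r_1=1$ and $r_3(v)=e^{-ivL}$. If the boundary condition of the down atoms is twisted by $\varkappa=e^{i\phi}$, the momenta $\bar v$ and spin roots $\bar u$ satisfy

$$e^{-iv_jL}=f(v_j,\bar u),\qquad \varkappa\,f(\bar v,u_j)\,\frac{f(u_j,\bar u_j)}{f(\bar u_j,u_j)}=1. \tag{A1}$$

We need two results from Sec. 3 of Ref. [12].

*Scalar product.* Let $(\bar u,\bar v)$ be a twisted solution and $(\bar u'',\bar v')$ an untwisted one, each with $M$ spin roots and $2M$ momenta. Put $\bar x=\bar u''\cup\bar v$. The scalar product is symmetric in the two states and equals

$$S=\pm\Pi(\bar x)\Pi(\bar u)\Pi(\bar v)\,h(\bar x,\bar u'')\det\mathcal N. \tag{A2}$$

The columns of $\mathcal N$ are labeled by $x\in\bar x$. Its $M$ upper and $2M$ lower rows are

$$\begin{aligned}
\mathcal N_j(x)&=\frac1{h(x,\bar u'')}\left[\frac{(-1)^{M-1}t(u_j,x)h(\bar u,x)}{f(\bar v,x)}+\varkappa\,t(x,u_j)h(x,\bar u)\right],\\
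\mathcal N_{M+j}(x)&=\frac{g(x,\bar v')}{g(x,\bar v)}\left[1-\frac{f(x,\bar u)}{f(x,\bar u'')}\right]\left[g(x,v_j)+\frac1{\varkappa\,h(v_j,x)}\right].
\end{aligned} \tag{A3}$$

The lower rows are diagonal in the columns $x\in\bar v$.

*Norm.* The product of a Bethe vector with its dual has modulus

$$N=\Big|f(\bar v,\bar u)\prod_{j\ne l}f(u_j,u_l)\prod_{j\ne l}g(v_j,v_l)\;\mathcal J\Big|, \tag{A4}$$

where $\mathcal J$ is the Jacobian of the logarithms of Eqs. (A1).

### 1. Current from a twist

Let $|0_\phi\rangle$ be the twisted ground state. Green's identity on $[0,L]$ leaves only the flux of down atoms through the boundary:

$$\omega_e|\langle e|0_\phi\rangle|=|\phi|\,|\langle e|j_\downarrow(0)|0\rangle|+O(\phi^2).$$

The total particle current is a spin scalar and cannot connect a singlet to a triplet. Hence $\mathcal W_e=\lim_{\phi\to0}|\langle e|0_\phi\rangle|^2/\phi^2$.

### 2. Triplet with $S_z=0$

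Let $(\bar u',\bar v')$ describe the $S_z=1$ member of the triplet, which has $M-1$ spin roots. Set $\bar u''=\bar u'\cup\{z\}$. As $z\to\infty$, the Bethe vector tends to $z^{-1}S^-$ acting on that member, up to a phase [13]. Its norm (A4) is then $2N_e/|z|^2$.

Proposition 3.1 of Ref. [12] imposes only the momentum equations on this vector. We may therefore treat $z$ as free, with relative corrections $O(1/z)$ to Eq. (A3).

Extract a factor $1/z$ from each upper row. The column $x=z$ then tends to a constant of modulus $|\varkappa-1|$ in the upper rows and to zero in the lower rows. The prefactor in Eq. (A2) grows as $|z|^{M-1}$. Thus $|zS|\to|\varkappa-1|S'$, and we may set $\varkappa=1$ in $S'$. We obtain

$$\mathcal W_e=\frac{S'^2}{2N_0N_e},\qquad S'=\big|\Pi(\bar u'\cup\bar v)\Pi(\bar u)\Pi(\bar v)\,h(\bar u'\cup\bar v,\bar u')\det\mathcal N'\big|. \tag{A5}$$

The matrix $\mathcal N'$ has the columns (A3) for $x\in\bar u'\cup\bar v$, with $\bar u''\to\bar u'$ and $\varkappa=1$. Its last column is one in the upper rows and zero in the lower rows. Equation (A5) is exact at finite $L$.

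## Appendix B: Reduction to pairs

A pair in the ground state consists of the roots

$$u_j=\lambda_j+\tfrac i2,\qquad v_j^+=u_j+\epsilon_j,\qquad v_j^-=u_j-i+\tilde\epsilon_j.$$

Pairs in the excited state are written in the same way, with $\nu_l$ and $\epsilon_l'$. Its other two momenta form the set $\bar k$.

The modulus of Eq. (A1) gives $|\epsilon_j|,|\tilde\epsilon_j|\sim e^{-L\kappa(\lambda_j)}$, where

$$\kappa(x)=\frac12-\int_{-B}^B\rho(y)\ln\Big|1+\frac i{x-y}\Big|\,dy=\int_{|y|>B}\rho(y)\ln\coth\frac{\pi|x-y|}2\,dy.$$

The second form follows by Fourier transformation of Eq. (5), which also defines $\rho$ for $|y|>B$. This continuation is positive (Appendix C), so $\kappa>0$ at every coupling.

The remaining products in $\mathcal N'$ are ratios of $\lambda$ and $\nu$ factors. For states with finitely many excitations, they vary at most as powers of $L$. We can therefore keep only the leading order in the deviations.

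### 1. Determinant

At this order, the column $v_j^\pm$ has just two entries: $p_j^\pm$ in upper row $j$ and $d_j^\pm$ on the lower diagonal. They are

$$\begin{aligned}
p_j^+&=\frac i{\epsilon_j}\frac{h(u_j,\bar u)}{h(u_j,\bar u')},& d_j^+&=-\frac i{\epsilon_j}\frac{h(u_j,\bar u)^2}{h(u_j,\bar u')^2}\,g(u_j,\bar k),\\
p_j^-&=-\frac{g(\bar u',u_j)}{g(\bar u_j,u_j)},& d_j^-&=-\frac{t(\bar u',u_j)}{t(\bar u_j,u_j)}\,g(u_j-i,\bar k).
\end{aligned} \tag{B1}$$

Their ratios are $p_j^+/d_j^+=iY(\lambda_j)$ and $p_j^-/d_j^-=iY(\lambda_j)^*$.

The column $u_l'$ is dominated by its lower entries $-b_l\,t(v_j^\pm,u_l')$, where $b_l=g(u_l',\bar v')/g(u_l',\bar v)\propto1/\epsilon_l'$. We eliminate the diagonal block and use $t(u_j-i,u_l')=t(u_l',u_j)$. The remaining entries are

$$ib_l\left[Y(\lambda_j)\,t(u_j,u_l')+Y(\lambda_j)^*\,t(u_l',u_j)\right]=-ib_l\mathcal M_{jl}.$$

The last column is unchanged. Therefore $|\det\mathcal N'|=|\det\mathcal M\,\prod_jd_j^+d_j^-\prod_lb_l|$.

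### 2. Prefactors

Let $V_\lambda$, $V_\nu$, and $V_{\lambda\nu}$ denote the products $R$ with the shift $i$ removed. The prefactor in Eq. (A5) and the products above are

$$\text{prefactor}=\frac{|g(\bar u',\bar v)|\,R_\nu^2R_{\lambda\nu}V_{\lambda\nu}}{V_\nu V_\lambda^5R_\lambda^4},$$

$$\prod_j|\epsilon_jd_j^+d_j^-|=\frac{R_\lambda^6V_\lambda^2}{Q_\lambda^2R_{\lambda\nu}^3V_{\lambda\nu}},\qquad
\prod_l|\epsilon_l'b_l|=\frac1{|g(\bar u',\bar v)|\,V_\nu^2R_\nu^2Q_\nu}.$$

Multiplying them gives

$$S'=\frac{R_\lambda^2\,|\det\mathcal M|}{V_\lambda^3V_\nu^3R_{\lambda\nu}^2Q_\lambda^2Q_\nu\prod_j|\epsilon_j|\prod_l|\epsilon_l'|}. \tag{B2}$$

In the norm (A4), each pair contributes $|\tilde\epsilon/\epsilon|$ to $f(\bar v,\bar u)$. To evaluate $\mathcal J$, use $(\epsilon,\tilde\epsilon,\lambda)$ as variables. Replace each spin equation by the combination free of $\ln\epsilon$ and $\ln\tilde\epsilon$, which is Eq. (3) or (4). This gives $|\mathcal J|=\mathcal G/\prod|\epsilon\tilde\epsilon|$, and hence

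$$N_0=\frac{\mathcal G_0}{V_\lambda^6R_\lambda^2\prod_j|\epsilon_j|^2},\qquad
N_e=\frac{\mathcal G_e}{(k_1-k_2)^2V_\nu^6R_\nu^2Q_\nu^4\prod_l|\epsilon_l'|^2}. \tag{B3}$$

All deviations cancel in Eq. (A5), which becomes Eq. (9).

## Appendix C: Shift function

### 1. Bounds

Let $*$ denote convolution on the whole line. Define $s(x)=1/(2\cosh\pi x)$ and $\mathcal R=s*a_1$, so that $(1+a_2*)^{-1}=1-\mathcal R*$. Both $s$ and $\mathcal R$ are positive, even, and decreasing in $|x|$, with integral $\frac12$. In particular, Eq. (5) becomes $\rho=\frac1{2\pi}+\mathcal R*(\rho\,\mathbf 1_{|x|>B})$, so $\rho>0$ everywhere.

Integrating by parts turns Eq. (12) into $F+a_2*\tilde F=1+a_1*\mathrm{sgn}$. Its solution is unique because $a_2$ has norm less than one on $[-B,B]$. Inverting $1+a_2*$ gives

$$F=\Phi+\mathcal R*(F-\tilde F),\qquad \Phi=\tfrac12+s*\mathrm{sgn}=\tfrac2\pi\arctan e^{\pi x}.$$

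Since $F-\tilde F$ is odd, for $x<0$ we have

$$F(x)=\Phi(x)+\int_{-\infty}^{-B}[\mathcal R(x-y)-\mathcal R(x+y)]\,F(y)\,dy. \tag{C1}$$

The kernel is nonnegative, and the map is a contraction. The integral of the kernel is at most

$$(\mathcal R*\mathrm{sgn})(|x|)\le(s*\mathrm{sgn})(|x|)=\tfrac12-\Phi(x),$$

where we used $0\le(a_1*\mathrm{sgn})(y)\le1$ for $y>0$. Iteration of Eq. (C1) therefore preserves $0\le F\le\frac12$, and

$$0<\Phi(x)\le F(x)\le\tfrac14+\tfrac12\Phi(x)<\tfrac12\qquad(x<0). \tag{C2}$$

Thus $0<\tau<\frac12$, and $\sin\pi F>0$ on $[-B,B]$.

### 2. Thermodynamic form of the exponent

The derivative of Eq. (12) is $F'(x)+\int a_2(x-y)\,d\tilde F(y)=2a_1(x)$. Multiply it by $\pi\rho(x)$, integrate over $[-B,B]$, and use Eq. (5). The result is $1-2\pi\rho(B)\tau=1-\zeta$, so that

$$\tau=\frac{\zeta}{2\pi\rho(B)}. \tag{C3}$$

The same operation on the second derivative of the equation for $\varepsilon_p$ gives $\rho(B)\varepsilon_p'(B)=n$. Equivalently, $[\pi\rho(B)]^2=v_F/2v_c$. Finally, $\partial_\mu\varepsilon_p=-2\pi\rho$ implies $\partial\Delta/\partial\mu=-\zeta$. Combining these relations gives $2\tau^2=(v_c/v_F)(\partial\Delta/\partial\mu)^2$.

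## Appendix D: Thermodynamic limit at the edge

### 1. Factorization

Let $C_{jl}=1/(\lambda_j-\nu_l)$ for $l<M$ and $C_{jM}=1$, so that $|\det C|=V_\lambda V_\nu/V_{\lambda\nu}$. Let $w_j$ be the residue of $W$ at $\lambda_j$. Partial fractions give

$$\sum_j\frac{w_jC_{jl}}{z-\lambda_j}=\begin{cases}W(z)/(z-\nu_l)&(l<M)\\ W(z)&(l=M)\end{cases},\qquad \sum_jw_jC_{jl}=\delta_{lM}.$$

For $l<M$, write $\mathcal M_{jl}=2\,\mathrm{Im}\{Y(\lambda_j)[C_{jl}-1/(\lambda_j+i-\nu_l)]\}$ and apply these identities at $z=\lambda_j+i$. For all columns, including the last, we obtain

$$\mathcal M_{jl}=\sum_{j'}\left[D(\lambda_j)\delta_{jj'}+\mathcal K(\lambda_j,\lambda_{j'})w_{j'}\right]C_{j'l}, \tag{D1}$$

where $D=2\,\mathrm{Im}\,Y$. With $q(x)=(x-k_1)(x-k_2)$, the kernel is

$$\mathcal K(x,y)=1-2\,\mathrm{Im}\frac{\prod_a(x-k_a+\frac i2)}{x-y+i}=\frac{q(x)+q(y)+\frac12}{(x-y)^2+1}.$$

Equations (3), (4), and (10) give $\arg Y=\pi(1-F)$, so $D=2|Y|\sin\pi F$. Moreover, $\prod_j|Y(\lambda_j)|=R_{\lambda\nu}Q_\lambda/R_\lambda^2$.

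For large $L$ and small $k_a$, the Jacobians are

$$\mathcal G_0\simeq\mathcal D_0\prod_j2\pi Z_0'(\lambda_j),\qquad \mathcal G_e\simeq(L\zeta)^2\,\mathcal D_0\prod_l2\pi Z_e'(\nu_l).$$

Equation (9) therefore takes the form

$$\mathcal W_e\simeq\frac{(k_1-k_2)^2}{2(L\zeta\mathcal D_0)^2}\;\frac{R_\lambda^2R_\nu^2Q_\nu^2}{R_{\lambda\nu}^2Q_\lambda^2}\;\det{}^2\left[\delta_{jj'}+\frac{\mathcal K(\lambda_j,\lambda_{j'})w_{j'}}{D(\lambda_{j'})}\right]\mathcal C, \tag{D2}$$

$$\mathcal C=\frac{(\det C)^2\prod_j[2\sin\pi F(\lambda_j)]^2}{\prod_j2\pi Z_0'(\lambda_j)\prod_l2\pi Z_e'(\nu_l)}.$$

### 2. Smooth factors

We set $k_a=0$ in all factors except $(k_1-k_2)^2$. By Eq. (11), the ratio of products in Eq. (D2) tends to

$$\exp\left[\iint\ln|x-y+i|\,d\tilde F\,d\tilde F-2\int\ln\left(x^2+\tfrac14\right)d\tilde F\right].$$

By Eq. (C2), $1/D$ is analytic near $[-B,B]$. Each sum over $w_j$ in the Fredholm expansion is thus a contour integral of $W(z)$ around this interval. On the contour, $W$ converges uniformly to $\exp[-\int\ln(z-y)\,d\tilde F(y)]$.

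Collapsing the contour replaces the weights $w_j$ by the density $\pi^{-1}\sin\pi F(x)\exp[-\int\ln|x-y|\,d\tilde F(y)]$. Its endpoint singularities $|x\mp B|^{-\tau}$ are integrable. Dividing this density by $D(x)$ gives $a_1(x)e^{U(x)}$, so the determinant tends to $\mathcal D$.

At $k_a=0$, the kernel can be written as

$$\mathcal K(x,y)=2\,\mathrm{Re}\int_0^\infty\chi_r(x)\chi_r(y)^*\,dr,\qquad \chi_r(x)=\left(\tfrac12-ix\right)e^{-(1/2-ix)r}.$$

It is positive semidefinite, and hence $\mathcal D\ge1$.

### 3. Cauchy factor

First take $I_l=l-M/2$. In the variable $\xi=Z_0(x)+(M+1)/2$, the roots lie at $j$ and at $l+F_l$, where $F_l=F(\nu_l)$. The change of variable absorbs the factors $Z_0'$ and multiplies $\mathcal C$ by

$$\exp\iint\ln\frac{x-y}{\xi(x)-\xi(y)}\,d\tilde F\,d\tilde F. \tag{D3}$$

In the new variable, we have exactly

$$|\det C_\xi|=\prod_{l=1}^{M-1}\frac{\pi\,\Gamma(l)\,\Gamma(M-l+1)}{\sin(\pi F_l)\,\Gamma(l+F_l)\,\Gamma(M-l+1-F_l)}\prod_{l<l'}\left(1+\frac{F_{l'}-F_l}{l'-l}\right).$$

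Regard $F$ as a function of $r=\xi/M\in[0,1]$. The logarithm of the last product is

$$\sum_lF_l[\psi(l)-\psi(M-l)]-\tfrac14T+o(1),\qquad T=\iint\left[\frac{F(r)-F(r')}{r-r'}\right]^2dr\,dr',$$

where $\psi$ is the digamma function. Besides $e^{-T/4}$, the square root of the remaining factor $\mathcal C_\xi$ consists of the following pieces:

1. The explicit powers of $2$ and $\pi$ give $\sqrt{2/\pi}$.
2. Since $Z_e'/Z_0'=1-dF/d\xi$, the product $\prod_l(Z_0'/Z_e')^{1/2}$ tends to $e^{1/2-\tau}$.
3. By Eq. (11), the sines give
$$\sin\pi\tau\,\exp\left[-\int_\tau^{1-\tau}\pi F\cot\pi F\,dF\right]=\frac{(2\pi)^{2\tau}G(1-\tau)^2}{2\,G(1+\tau)^2}.$$
Here we used $\int_0^z\pi x\cot\pi x\,dx=z\ln2\pi+\ln[G(1-z)/G(1+z)]$.
4. The Stirling expansion of $G$ gives
$$\prod_l\frac{\Gamma(l)e^{F_l\psi(l)}}{\Gamma(l+F_l)}\simeq G(1+\tau)\left(\frac e{2\pi}\right)^{\tau/2}M^{-\tau^2/2}e^{-T_-/2},\qquad T_-=\int_0^1\frac{F^2-\tau^2}{r}\,dr.$$
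5. The Gamma functions of $M-l$ give the same expression, with $T_+=\int_0^1\frac{(1-F)^2-\tau^2}{1-r}\,dr$ in place of $T_-$. They also leave the factor $\prod_{l=1}^{M-1}le^{-\psi(l)}\simeq\sqrt{2\pi M/e}$.

Multiplying these pieces and squaring, we find

$$\mathcal C_\xi\simeq(2\pi)^{2\tau}G(1-\tau)^4M^{1-2\tau^2}e^{-T_--T_+-T/2}.$$

Now express $F$ and $1-F$ as integrals of $d\tilde F$. In the exponent, two points $a<b$ are paired with the coefficient

$$\ln b+\ln(1-a)-\ln\frac{b(1-a)}{b-a}=\ln(b-a).$$

The exponent is thus $\iint'\ln|r-r'|\,d\tilde F\,d\tilde F$. In Eq. (D3), each point mass paired with itself contributes $[L\rho(B)]^{-\tau^2}$. Altogether,

$$\mathcal C\simeq\frac{(2\pi)^{2\tau}G(1-\tau)^4}{[L\rho(B)]^{2\tau^2}}\exp\iint{}'\,\ln|x-y|\,d\tilde F\,d\tilde F. \tag{D4}$$

### 4. Sum over phonons

The low-energy excitations of the pair sea are labeled by a partition at each edge. At the right edge, $I_{M-a}\to I_{M-a}+\Lambda_a$ for $a=1,2,\ldots$. Such a change affects only $\det C$ at leading order.

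Measured from $\lambda_M$ in the variable $\xi$, the ground-state roots lie at $0,-1,-2,\ldots$ and the excited roots at $1-a-\tau+\Lambda_a$. The product $V_\nu$ changes by $M^{|\Lambda|}/\prod\mathrm{hook}$, where "hook" denotes the hook lengths of $\Lambda$. The product $1/V_{\lambda\nu}$ changes by $M^{-|\Lambda|}\prod_a(1-a-\tau)_{\Lambda_a}$, where $(x)_\ell$ is the rising factorial. Hence $\mathcal C$ is multiplied by $s_\Lambda^2$, with

$$s_\Lambda=\prod_{(a,b)\in\Lambda}\frac{b-a-\tau}{\mathrm{hook}(a,b)},\qquad \sum_\Lambda s_\Lambda^2\,y^{|\Lambda|}=(1-y)^{-\tau^2}. \tag{D5}$$

The second relation is Cauchy's identity for Schur functions [20].

The left edge gives the same factor. With $\beta=2\tau^2$, the total weight at level $\ell=|\Lambda|+|\Lambda'|$ is therefore $(\beta)_\ell/\ell!\simeq\ell^{\beta-1}/\Gamma(\beta)$. The energy of this level is $E=2\pi v_c\ell/L$.

As in Refs. [16,17], we use these weights up to $E=\omega-2\Delta$. The smooth factors vary by an amount that vanishes at the threshold.

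The two unpaired atoms balance the phonon momentum, which costs only an energy $O(E^2)$. States in which the whole pair sea is displaced require a finite recoil and do not reach the threshold.

For each phonon state, the relative momentum $p=\zeta(k_1-k_2)/2>0$ has spacing $2\pi/L$ and costs the energy $p^2\varepsilon_u''(0)/\zeta^2$. Equations (2), (D2), (D4), and (D5) then give

$$\frac{\mathrm{Re}\,\sigma^{(S)}}{L}\simeq\frac{2\Delta\,\mathcal Z}{\zeta^4\,[2\pi v_c\rho(B)]^{\beta}\,\Gamma(\beta)}\int_0^{p_{\max}}dp\,p^2\left[\omega-2\Delta-\frac{\varepsilon_u''(0)\,p^2}{\zeta^2}\right]^{\beta-1},$$

where the bracket vanishes at $p_{\max}$. All powers of $L$ have canceled. Performing the integral yields Eqs. (13) and (14).

## Appendix E: Weak-coupling check of the amplitude

This check is formal, because it neglects the boundaries $\pm B$. It is not used elsewhere in the paper.

For $B\to\infty$, we have $\tau\to0$, $d\tilde F=dx/\cosh\pi x$, $\varepsilon_u=\Delta\cosh\pi k$, and $\zeta=\pi\Delta/v_F$. Fourier transformation of Eq. (15) gives $e^{\mathcal E}=\pi^2/4$.

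As for the Heisenberg chain [21], multiplying $\mathcal M$ by the inverse Gaudin matrix turns its first $M-1$ columns into $D(\lambda_j)\,\pi/\sinh\pi(\lambda_j-\nu_l)$, up to the density factors. Expanding along the last column gives

$$\frac{\mathcal D}{\mathcal D_0}=e^{I}\int\frac{dx}{2|Y(x)|\cosh\pi x}=\frac{e^I}{8\pi^2}\int\left|\Gamma\left(\tfrac14+\tfrac{ix}2\right)\right|^4dx=\frac\pi2e^I.$$

The last step is Barnes' first lemma, and

$$I=\frac12\iint\ln\frac{\sinh\pi(x-y)}{\pi(x-y)}\,d\tilde F\,d\tilde F=\int_0^\infty\frac{e^{-r}\sinh r}{2r\cosh^2r}\,dr.$$

Equation (14) becomes $A=e^{2I}v_F/(16\Delta^{3/2})$. This coincides with the amplitude obtained from the two-soliton current form factor of the sine-Gordon model at its SU(2) point [7].
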